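\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\FSym}{\mathrm{FSym}}
\newcommand{\FAlt}{\mathrm{FAlt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Col}{\mathrm{Col}}

\title{Strongly aperiodic minimal SFTs on groups that are not finitely generated, and a minimal SFT on $\SL_2(\Q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

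\begin{document}
\maketitle

\begin{abstract}
For every countable group $D$, we construct an infinite minimal uniquely ergodic SFT on a group $N \rtimes D$ with $N$ finitely generated and amenable. We determine for which $D$ such an SFT can be strongly aperiodic; $D = \Q$ is an example. We also give an infinite minimal SFT on $\SL_2(\Q)$, and show that a group $(F_4 \times F_2) \rtimes F_\infty$ has an infinite minimal sofic shift if and only if the outer action of $F_\infty$ is faithful. Salo had found one group of this form with such a shift.
\end{abstract}

\section{Introduction}

A \emph{subshift} on a countable group $G$ is a nonempty closed set $X \subseteq A^G$, with $A$ finite, that is invariant under the translations $(gx)(h) = x(g^{-1}h)$. It is \emph{of finite type} (an \emph{SFT}) if finitely many forbidden patterns define it, and \emph{sofic} if it is a factor of an SFT. It is \emph{minimal} if every orbit is dense, \emph{strongly aperiodic} if $G$ acts freely, and \emph{uniquely ergodic} if it carries exactly one invariant Borel probability measure.

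When $G$ is not finitely generated, the configurations of a sofic shift are chosen independently on infinitely many cosets of some subgroup. This seems hard to reconcile with minimality, and Doucha, Melleray and Tsankov asked the following \cite[Question~7.18]{DoMeTs25}.

\begin{question}
\label{q:DMT}
Can a group that is not finitely generated have a minimal SFT with more than one point? Can it have such a minimal sofic shift?
\end{question}

Salo \cite{Sa25} answered the second part. Using Thompson's $V$ and a simulation theorem, he built an infinite minimal sofic shift on a particular group $(F_4 \times F_2) \rtimes F_\infty$, where $F_k$ denotes the free group of rank $k$. The factor $F_2$ acts trivially in his example.

Our main theorem replaces the sofic shift by an SFT and the quotient $F_\infty$ by an arbitrary countable group. It also decides exactly when the action can be free.

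\begin{theorem}
\label{thm:Main}
Let $D$ be a countable group. There are a finitely generated amenable group $N$, a semidirect product $N \rtimes D$, and an infinite SFT on $N \rtimes D$ which is minimal and uniquely ergodic, both under the whole group and under $N$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] the group and the SFT above can be chosen so that the SFT is strongly aperiodic;
\item[(b)] some countable group of the form $N' \rtimes D$ has a strongly aperiodic sofic shift;
\item[(c)] $D$ has a finitely generated subgroup $D_0$ such that every nontrivial element of $D$ has a nontrivial power in a conjugate of $D_0$.
\end{enumerate}
\end{theorem}

Condition (c) holds for $D = \Q$, with $D_0 = \Z$. It fails for $F_\infty$, so no group of Salo's form has a free example. We obtain the following strong form of a positive answer to Question~\ref{q:DMT}.

\begin{corollary}
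\label{cor:Embedding}
Every countable group embeds in a countable group which is not finitely generated and has a strongly aperiodic, minimal, uniquely ergodic SFT. If the first group is amenable, the second can be taken amenable.
\end{corollary}

These groups are made for the purpose. The phenomenon also occurs in a classical group, for an SFT that can be written down in one line (see \eqref{eq:Seven}).

\begin{theorem}
\label{thm:SL2}
The group $\SL_2(\Q)$ and the simple group $\PSL_2(\Q)$ each have an infinite, minimal, uniquely ergodic SFT on seven symbols.
\end{theorem}

For sofic shifts, we settle the whole family from which Salo's example is drawn, and we obtain more classical examples.

\begin{theorem}
\label{thm:Family}
Let $2 \leq m, n < \infty$. A group $(F_m \times F_n) \rtimes F_\infty$ has a minimal sofic shift with more than one point if and only if the map $F_\infty \to \Out(F_m \times F_n)$ is injective. In that case it has an infinite one.
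\end{theorem}

\begin{theorem}
\label{thm:Matrix}
The groups $\SL_n(\Q)$ for $n \geq 4$, and the metabelian group $(\Q \rtimes \Q^\times) \times \Z^2$, have infinite minimal sofic shifts.
\end{theorem}

On the negative side, a minimal sofic shift on an infinite locally finite group is a single point \cite[Proposition~7.16]{DoMeTs25}. In \cite{Sa25} this is quoted as covering all amenable groups that are not finitely generated. The results above show that it does not extend that far.

The three constructions are independent, but they start from the same observation of Salo: a free extension is minimal if the twisted copies of the system that sit on different cosets are disjoint. For Theorem~\ref{thm:Main}, each copy is the space of linear orders of a countable set, the minimal and uniquely ergodic flow studied by Glasner and Weiss \cite{GlWe02}. We arrange that $N$ can permute each of these sets separately. To keep $N$ finitely generated we use wreath products and sparsely supported generators, in the manner of Neumann and Neumann \cite{NeNe59} and Hall \cite{Ha61}.

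For Theorem~\ref{thm:SL2}, each copy is a finite noncongruence action of $\SL_2(\Z)$. Disjointness comes from the congruence subgroup property of $\SL_2(\Z[1/m])$. This use of that property is due to Serre, in connection with Atkin's conjecture on Hecke operators \cite{Th89,Be94}.

For Theorems~\ref{thm:Family} and~\ref{thm:Matrix}, we construct an effective subshift that is disjoint from all of its twists at once, and then apply simulation theorems as Salo does. The construction adapts the random patterns and saturated packings with which Frisch, Tamuz and Vahidi Ferdowsi \cite{FrTaVa19} produce proximal actions. Subshifts that are minimal under a prescribed subgroup are also constructed in \cite{FrSeZu22,BeFr25}, without the requirement of being a free extension.

The simulation theorems give no control over the SFT cover, and we leave the following open. The case $n = 3$ of Theorem~\ref{thm:Matrix} is also not treated here.

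\begin{question}
Do Theorems~\ref{thm:Family} and~\ref{thm:Matrix} hold with SFTs in place of sofic shifts?
\end{question}

\subsection{Motivation 1}

Question~\ref{q:DMT} comes from the study of generic actions. By \cite{Do24} and \cite{DoMeTs25}, a countable group that is not finitely generated has a comeager conjugacy class of Cantor actions exactly when its minimal sofic shifts are dense among its subshifts. One could hope to exclude this for large classes of groups by showing that they have no nontrivial minimal sofic shifts at all. Theorem~\ref{thm:Main} shows that knowing a quotient of the group, even one with finitely generated amenable kernel, is never enough for that. Theorems~\ref{thm:SL2} and~\ref{thm:Matrix} show that linearity, simplicity and solvability are not enough either. We make no claim about density.

\subsection{Motivation 2}

Many classical aperiodic tile sets on $\Z^2$ give SFTs that are both free and minimal. Barbieri \cite{Ba23} showed that freeness is possible without finite generation, and characterized it in terms of roots of conjugacy classes. Condition (c) is the group-theoretic obstruction that appears in his work. Theorem~\ref{thm:Main} says that, once a finitely generated normal subgroup may be added, asking also for minimality and unique ergodicity creates no further obstruction.

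\section{Definitions}

We write $F \Subset G$ for a finite subset. A \emph{pattern} $p \in A^F$ \emph{occurs} in $x \in A^G$ \emph{at} $g$ if $x(gf) = p(f)$ for all $f \in F$. The set of patterns with domain $F$ that occur in a subshift $X$ is $\Lang_F(X)$. A subgroup $H \leq G$ acts minimally on $X$ if and only if every pattern of $X$ occurs in every $x \in X$ at some element of $H$. A \emph{block map} is a map $\pi$ between subshifts such that $\pi(x)(g)$ is a fixed function of the pattern that occurs in $x$ at $g$ on some fixed finite window.

A permutation is \emph{finitary} if it moves finitely many points. The finitary permutations of a set $B$ form the locally finite group $\FSym(B)$, and the even ones form $\FAlt(B)$. If $B \subseteq \Omega$, we let these groups fix $\Omega \setminus B$ pointwise. We use the following standard fact.
\begin{itemize}
\item[$(*)$] If a family of finite sets of size at least $3$ has union $B$ and its intersection graph is connected, then the alternating groups of these sets generate $\FAlt(B)$.
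\end{itemize}
A \emph{proper cycle} of a permutation is a finite orbit with at least two points.

\section{Free extension and two obstructions}

Let $K \leq G$ and let $X \subseteq A^K$ be a subshift. Its \emph{free extension} is
\[ X^{\uparrow G} = \{ y \in A^G \;:\; (t^{-1}y)|K \in X \text{ for all } t \in G \}. \]
A point of $X^{\uparrow G}$ amounts to an independent choice of a point of $X$ on each left coset of $K$. Free extensions of sofic shifts are sofic, by the same forbidden patterns and block map. Conversely, a sofic shift on $G$ is the free extension of a subshift on $K$ whenever $K$ contains the domains of the forbidden patterns of an SFT cover and the window of the covering map. In particular $K$ can be taken finitely generated.

The first obstruction is from \cite{Ba23}. We include the short proof.

\begin{lemma}
\label{lem:Roots}
If $X \subseteq A^K$ and $X^{\uparrow G}$ is strongly aperiodic, then every nontrivial $g \in G$ has a nontrivial power in a conjugate of $K$.
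\end{lemma}

\begin{proof}
Otherwise $\langle g \rangle$ acts freely on $G/K$. Choose a coset $tK$ in each orbit and a point $x \in X$, and put $y(g^m t k) = x(k)$ for $m \in \Z$, $k \in K$. Then $y \in X^{\uparrow G}$ and $gy = y$.
\end{proof}

\begin{lemma}
\label{lem:Retract}
Let $K \lneq K' \leq G$, and suppose that there is a retraction $\pi : K' \to K$. If $X \subseteq A^K$ has more than one point, then $X^{\uparrow G}$ is not minimal.
\end{lemma}

\begin{proof}
Take $1 \neq c \in \ker \pi$. The set of $y \in X^{\uparrow G}$ such that $y(gc) = y(g)$ for all $g \in G$ is closed and invariant. It is nonempty, since we can put $x \circ \pi$ on each left coset of $K'$, for any $x \in X$. It is proper, since $c \notin K$ and $X$ uses at least two symbols.
\end{proof}

\section{Linear orders}

Let $\LO(B)$ be the compact space of linear orders on a countable set $B$.

\begin{lemma}
\label{lem:Orders}
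Let $\Omega = \bigsqcup_{i \in I} \Omega_i$ be a partition of a countable set into infinite \emph{blocks}, and let $G \leq \Sym(\Omega)$ be a countable group that permutes the blocks transitively. Suppose that the stabilizer of a block is finitely generated, and that $\FAlt(\Omega_i) \leq G$ for all $i$. Let $G$ act on $X = \prod_i \LO(\Omega_i)$ by transporting orders. Then
\begin{enumerate}
\item $X$ is isomorphic to an infinite SFT in $\{0,1\}^G$;
\item $X$ is minimal and uniquely ergodic under every subgroup of $G$ that contains all the groups $\FAlt(\Omega_i)$;
\item if a power of $g \in G$ has a proper cycle inside a block, then $g$ fixes no point of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a block $B$, with stabilizer $H$, and distinct $a, b, c \in B$. Let $K \leq H$ be the subgroup of $G$ that fixes $a$ and $b$. We first show that $K$ is finitely generated.

Since $\FAlt(B)$ is $2$-transitive, the generators of $H$ can be written as $f_1k_1, \ldots, f_mk_m$ with $f_l \in \FAlt(B)$ and $k_l \in K$. Put $K_0 = \langle k_1, \ldots, k_m \rangle$. As $\FAlt(B)$ is normal in $H$, we have $H = \FAlt(B) K_0$, and hence $K = \FAlt(B \setminus \{a,b\}) K_0$. Choose $F \Subset B \setminus \{a,b\}$ with $|F| \geq 3$ such that, for all $l$, the support of $f_l$ lies in $F \cup \{a,b\}$ and $k_lF \cap F \neq \emptyset$. The set $K_0F \cup \{a,b\}$ is invariant under all $f_l$ and $k_l$, so it equals $B$. Thus the sets $kF$ for $k \in K_0$ cover $B \setminus \{a,b\}$. Their intersection graph is connected, because $kF$ meets $kk_lF$. By $(*)$, $K$ is generated by $K_0$ and $\Alt(F)$.

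Encode a point of $X$ by the configuration $x \in \{0,1\}^G$ with $x(g) = 1$ if and only if $ga < gb$. The encoding is continuous and equivariant. It is injective, as $G$ is transitive on ordered pairs of distinct points in a common block. Let $s \in \FAlt(B)$ exchange $a$ and $b$, and let $r = (a\;b\;c)$. Consider the following finitely many local rules, imposed at all $g \in G$:
\begin{itemize}
\item $x(gk) = x(g)$ for all $k$ in a finite generating set of $K$;
\item $x(gs) \neq x(g)$;
\item $x(g), x(gr), x(gr^2)$ are not all equal.
\end{itemize}
The first says that $x(g)$ depends only on $(ga, gb)$, so that $x$ encodes a relation on each block. The second says that this relation is a tournament. Since $G$ is also transitive on ordered triples of distinct points in a common block, the third says that there is no cyclic triangle. So the rules define exactly the image of $X$, which proves the first item.

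Fix finite subsets of finitely many blocks, and partition $X$ into clopen sets according to the orders on these subsets. Any permutation of a finite subset of $\Omega_i$ extends to an element of $\FAlt(\Omega_i)$, so $\bigoplus_i \FAlt(\Omega_i)$ can carry any part onto any other. Such parts form a basis of the topology. Hence all orbits of this group are dense, and an invariant measure must give equal mass to the parts of each such partition. Exactly one measure does so, and it is $G$-invariant. This proves the second item. The third holds because a permutation with a proper cycle cannot preserve a linear order on that cycle.
\end{proof}

\section{Cycle-rich permutation groups}

\begin{definition}
A group of permutations of a countably infinite set is \emph{cycle-rich} if each of its elements is finitary or has infinitely many proper cycles.
\end{definition}

In a cycle-rich group, every element has infinitely many periodic points, and every nontrivial element has a proper cycle. For $P \leq \Sym(Y)$ and $Q \leq \Sym(J)$, we write $P \wr Q$ for the unrestricted wreath product. It consists of the permutations $(y, j) \mapsto (p_jy, qj)$ of $Y \times J$ with $q \in Q$ and arbitrary $p_j \in P$.

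\begin{lemma}
\label{lem:Closure}
If $P \leq \Sym(Y)$ and $Q \leq \Sym(J)$ are cycle-rich, then so are $\FSym(Y)P$ and $P \wr Q$.
\end{lemma}

\begin{proof}
Multiplying by a finitary permutation destroys only finitely many cycles, which gives the first claim. Let $g(y,j) = (p_jy, qj)$. If $q \neq 1$, some $j$ lies on a proper cycle of $q$, say of length $k$. Then $g^k$ acts on $Y \times \{j\}$ as an element of $P$. It has infinitely many periodic points there, and they lie on proper cycles of $g$. If $q = 1$ and some $p_j$ is not finitary, the claim is clear. In the remaining case all orbits of $g$ are finite, so $g$ is finitary or has infinitely many proper cycles.
\end{proof}

\begin{lemma}
\label{lem:Realize}
Let $P_0$ be a countable amenable group of permutations of a countable set $Y_0$. There are a countably infinite set $J \supseteq Y_0$ and a finitely generated, amenable, transitive, cycle-rich group $L \leq \Sym(J)$ such that every element of $P_0$ is the restriction to $Y_0$ of an element of $L$.
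\end{lemma}

\begin{proof}
Let $Y$ be the disjoint union of $Y_0$ and the sets $(P_0/C) \times \N$, where $C$ runs over the cyclic subgroups of $P_0$, including the trivial one. A nontrivial $p \in P_0$ has a proper cycle on $P_0/\{1\}$ if it has finite order, and on $P_0/\langle p^2 \rangle$ otherwise. So $P_0$ is cycle-rich on $Y$. The group $P = \FSym(Y)P_0$ is then countable, amenable, transitive and cycle-rich. Enumerate it as $p_1, p_2, \ldots$.

Let $T$ be an infinite, finitely generated, amenable torsion group, such as the Grigorchuk group \cite{Gr84}. Its action on itself by left multiplication is cycle-rich. Choose $t_1, t_2, \ldots \in T$ so that $t_kt_l^{-1}$ has word length greater than $k$ whenever $l < k$. Then $\Theta = \{t_1, t_2, \ldots\}$ has finite intersection with $t\Theta$ for every $t \neq 1$.

Put $J = Y \times T$, identify $Y_0$ with $Y_0 \times \{1\}$, and let $T$ act on the second coordinate. Define $\alpha(y, t_k) = (p_ky, t_k)$, and let $\alpha$ fix all points outside $Y \times \Theta$. The group $L = \langle T, \alpha \rangle \leq P \wr T$ is finitely generated, and it is cycle-rich by Lemma~\ref{lem:Closure}. The element $t_k^{-1} \alpha t_k$ acts on $Y \times \{1\}$ as $p_k$. This gives the restriction property and transitivity.

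Finally, let $L_0 \leq P^T$ be generated by the conjugates $t \alpha t^{-1}$, $t \in T$, so that $L/L_0 \cong T$. By the choice of $\Theta$, the commutator of two such conjugates lies in the amenable group $\bigoplus_T P$. So $L_0$ is an extension of an amenable group by an abelian one, and $L$ is amenable.
\end{proof}

\section{Two lemmas on modules}

In this section $D$ is a countable group, and a \emph{module} is an $\F_2$-vector space with a linear action of $D$. The first lemma lets an amenable group imitate the action of $D$, even if $D$ is not amenable.

\begin{lemma}
\label{lem:Imitate}
Let $M$ be a countable module. There are a finitely generated, amenable, transitive, cycle-rich group $L \leq \Sym(J)$ and a surjection $\beta : J \to M$ such that for every $d \in D$ there exist $\ell, \ell' \in L$ with
\[ d \cdot \beta(j) = \beta(\ell j) + \beta(\ell' j) \quad \text{for all } j \in J. \]
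\end{lemma}

\begin{proof}
Let $Y_0 = \bigoplus_\Z M$. Let $\theta$ be the shift $(\theta w)_k = w_{k-1}$. For $d \in D$, let $e_d$ be the involution of $Y_0$ that adds $dw_1$ to the coordinate $w_0$. Any finitely many conjugates $\theta^k e_d \theta^{-k}$ lie in a group of unitriangular matrices of finite size over $\mathrm{End}(M)$, and such a group is nilpotent. Hence the countable group $P_0$ generated by $\theta$ and all the $e_d$ has a locally nilpotent normal subgroup with cyclic quotient, and it is amenable.

Take $J$ and $L$ from Lemma~\ref{lem:Realize}. Put $\beta(w) = w_0$ on $Y_0$ and $\beta = 0$ on $J \setminus Y_0$. Given $d$, let $\ell, \ell' \in L$ restrict to $e_d\theta$ and $\theta$ respectively. For $w \in Y_0$ we have
\[ \beta(\ell w) + \beta(\ell' w) = (w_{-1} + dw_0) + w_{-1} = d \cdot \beta(w). \]
Both $\ell$ and $\ell'$ preserve $J \setminus Y_0$, where all three terms vanish.
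\end{proof}

\begin{lemma}
\label{lem:Affine}
There is a countably infinite module $V$ such that for all $1 \neq d \in D$ and $a \in V$, the map $v \mapsto dv + a$ has infinitely many proper cycles. In particular, $D$ acts faithfully on $V$, and the affine group $V \rtimes D \leq \Sym(V)$ is cycle-rich.
\end{lemma}

\begin{proof}
We first check the property for the uncountable module $U = \F_2^{D \times \N}$, where $D$ translates the first index. If $d \neq 1$ has finite order, then so does $v \mapsto dv + a$. Its set of fixed points is empty or a coset of the proper subgroup $\ker(d - 1)$, so it moves infinitely many points. If $d$ has infinite order, then $D \times \N$ consists of infinitely many infinite $\langle d \rangle$-orbits. The equation $dv + a = v$ can be solved recursively along each orbit, so our map is conjugate to $d$ by a translation. The vectors that alternate along one orbit and vanish elsewhere give infinitely many $2$-cycles of $d$.

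Now let $V_0 \leq U$ be any countably infinite submodule. Given $V_k$, choose a countably infinite family of proper cycles of $v \mapsto dv + a$ for each $d \neq 1$ and $a \in V_k$. Let $V_{k+1}$ be the submodule generated by $V_k$ and all these cycles. Then $V = \bigcup_k V_k$ works. For the last claim, note that a nontrivial translation has infinitely many $2$-cycles.
\end{proof}

\section{A minimal SFT over an arbitrary quotient}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $D_0 \leq D$ be finitely generated. If (c) holds we take $D_0$ as in (c), and otherwise we take it trivial. Put $I = D/D_0$, and let $V$ be as in Lemma~\ref{lem:Affine}. Let $M = \bigoplus_I V$, with the action $(df)(i) = d(f(d^{-1}i))$. Apply Lemma~\ref{lem:Imitate} to $M$ to obtain $J$, $L$ and $\beta$. Define
\[ \Omega = I \times V \times J, \qquad \Omega_i = \{i\} \times V \times J. \]
We use four kinds of permutations of $\Omega$:
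\begin{align*}
d(i,v,j) &= (di, dv, j) && \text{for } d \in D, \\
\ell(i,v,j) &= (i, v, \ell j) && \text{for } \ell \in L, \\
\tau_\xi(i,v,j) &= (i, v + \xi(j)(i), j) && \text{for } \xi : J \to M, \\
\hat\sigma(i,0,j) &= (i, 0, \sigma j) && \text{for } \sigma \in \FSym(J),
\end{align*}
where $\hat\sigma$ fixes all points with $v \neq 0$. The group $D$ commutes with $L$ and with every $\hat\sigma$, and
\begin{equation}
\label{eq:Relations}
\tau_\xi \tau_\eta = \tau_{\xi + \eta}, \quad
d \tau_\xi d^{-1} = \tau_{d\xi}, \quad
\ell^{-1} \tau_\xi \ell = \tau_{\xi \circ \ell}, \quad
\ell \hat\sigma \ell^{-1} = \widehat{\ell \sigma \ell^{-1}}.
\end{equation}
Let $N$ be generated by $L$, $\tau_\beta$ and all the $\hat\sigma$. It preserves each block $\Omega_i$. Let $G = \langle N, D \rangle \leq \Sym(\Omega)$.

\smallskip\noindent\emph{$N$ is finitely generated.}
Fix $j \in J$, and consider the transpositions $(j \;\; \ell j)$, where $\ell$ runs over those elements of a finite generating set of $L$ that move $j$. Since $L$ is transitive, their $L$-conjugates are the edges of a connected graph on $J$. So these conjugates generate $\FSym(J)$, and finitely many $\hat\sigma$ suffice.

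\smallskip\noindent\emph{$N$ is amenable.}
Let $N_0$ be generated by all $\tau_{\beta \circ \ell}$ and all $\hat\sigma$. By \eqref{eq:Relations} it is normal in $N$, and $N = N_0L$. It suffices to show that $N_0$ is locally finite. Consider the group generated by $k$ maps $\tau_\xi$ and by the $\hat\sigma$ with $\sigma \in \Sym(J_0)$, where $\emptyset \neq J_0 \Subset J$. The maps $\tau_\xi$ generate a group $\Xi$ of order at most $2^k$. Each set $\Xi(\{i\} \times \{0\} \times J_0)$ is invariant, and outside these sets the $\hat\sigma$ act trivially. So all orbits have size at most $2^k|J_0|$. A finitely generated permutation group with orbits of bounded size is finite, since it has only finitely many homomorphisms to a given finite symmetric group.

\smallskip\noindent\emph{$G = N \rtimes D$.}
By Lemma~\ref{lem:Imitate} and \eqref{eq:Relations}, we have $d \tau_\beta d^{-1} = \tau_{\beta \circ \ell} \tau_{\beta \circ \ell'} \in N$. So $D$ normalizes $N$. Suppose that $n \in N$ and that $d \in D$ fixes $i$. By the form of the generators, there are $a_j \in V$ and $\ell \in L$ such that
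\begin{equation}
\label{eq:Block}
nd(i,v,j) = (i, dv + a_j, \ell j) \quad \text{for all but finitely many } (v,j).
\end{equation}
For some $j$ this holds for all $v$. As $D$ is faithful on $V$, it follows that $nd$ acts nontrivially on $\Omega_i$ if $d \neq 1$. An element of $N \cap D$ fixes every $i$, so $N \cap D$ is trivial.

\smallskip\noindent\emph{$N$ contains $\FAlt(\Omega_i)$ for each $i$.}
Let $0 \neq v \in V$. Since $\beta$ is onto, there is $j_0$ such that $\beta(j_0)$ takes the value $v$ at $i$ and vanishes elsewhere, and there is $j_1$ with $\beta(j_1) = 0$. Let $\sigma = (j_0 \;\; j_1)$. Then $\tau_\beta \hat\sigma \tau_\beta^{-1}$ agrees with $\hat\sigma$ outside $\Omega_i$, and on $\Omega_i$ it is the transposition of $(i,v,j_0)$ and $(i,0,j_1)$. Therefore $\tau_\beta \hat\sigma \tau_\beta^{-1} \hat\sigma$ is a $3$-cycle with support
\[ \{ (i,v,j_0),\; (i,0,j_0),\; (i,0,j_1) \}. \]
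Conjugating first by $L$ and then by the maps $\hat\sigma'$, $\sigma' \in \FSym(J)$, we get a $3$-cycle in $N$ with support $\{(i,v,j), (i,0,k), (i,0,k')\}$, for any $j \in J$ and any $k \neq k'$ in $J$. As $v \neq 0$ was arbitrary, $(*)$ gives the claim.

\smallskip\noindent\emph{The SFT.}
The group $G$ permutes the blocks transitively, and the stabilizer of the block indexed by $D_0$ is the finitely generated group $ND_0$. By Lemma~\ref{lem:Orders}, $X = \prod_i \LO(\Omega_i)$ is an infinite SFT on $G$, minimal and uniquely ergodic under both $N$ and $G$.

\smallskip\noindent\emph{(c) implies (a).}
By \eqref{eq:Block}, the stabilizer of a block acts on it through a subgroup of
\[ \FSym(V \times J) \cdot \big( (V \rtimes D) \wr L \big). \]
This group is cycle-rich by Lemmas~\ref{lem:Closure} and~\ref{lem:Affine}. So by Lemma~\ref{lem:Orders} it suffices to show that every $1 \neq g = nd \in G$ has a power that preserves some block and acts nontrivially on it. If $d = 1$, then $g$ itself does. If $d \neq 1$, then by (c) some $d^m \neq 1$ fixes some $i \in I$. We have $g^m = n'd^m$ with $n' \in N$, and we saw after \eqref{eq:Block} that such an element acts nontrivially on $\Omega_i$.

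\smallskip\noindent\emph{The other implications.}
Clearly (a) implies (b). Under (b), Lemma~\ref{lem:Roots} gives a finitely generated $K \leq N' \rtimes D$ such that every $1 \neq d \in D$ has a power $d^m \neq 1$ in a conjugate of $K$. Applying the retraction onto $D$, which fixes $d^m$, we obtain (c) with $D_0$ the image of $K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Embedding}]
Every countable group embeds in a finitely generated group $Q$, and every countable amenable group embeds in a finitely generated amenable one (see \cite{NeNe59,Ha61,OlOs13}). The group $D = Q \times \Q$ satisfies (c) with $D_0 = Q \times \Z$. The group $N \rtimes D$ from Theorem~\ref{thm:Main}(a) maps onto $\Q$, so it is not finitely generated. It is amenable if $Q$ is.
\end{proof}

\section{A minimal SFT on $\SL_2(\Q)$}
\label{sec:SL2}

Let $G = \SL_2(\Q)$ and $\Gamma = \SL_2(\Z)$. The group $G$ is not finitely generated, as it is the directed union of its proper subgroups $\SL_2(\Z[1/m])$. Let $\Gamma(k) \leq \Gamma$ be the kernel of reduction modulo $k$. A \emph{congruence subgroup} is a subgroup of $\Gamma$ containing some $\Gamma(k)$. If $t \in G$ and $mt$ is integral, then
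\begin{equation}
\label{eq:Congruence}
t^{-1}\Gamma(km^2)t \leq \Gamma(k) \quad \text{and} \quad t\,\Gamma(km^2)t^{-1} \leq \Gamma(k).
\end{equation}
We need the following theorem of Mennicke and Serre \cite{Me67,Se70}.

\begin{lemma}
\label{lem:CSP}
For $m \geq 2$, every finite-index subgroup of $\SL_2(\Z[1/m])$ contains the kernel of reduction modulo a nonzero ideal. In particular, it contains some $\Gamma(k)$.
\end{lemma}

The images of $s = \left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$ and $r = \left(\begin{smallmatrix} 0 & -1 \\ 1 & 1 \end{smallmatrix}\right)$ generate the free factors of $\PSL_2(\Z) \cong \Z/2 * \Z/3$. So we can define $\rho : \Gamma \to \Sym(7)$ by
\[ \rho(s) = (1\;4)(2\;6)(3\;7), \qquad \rho(r) = (1\;2\;3)(4\;5\;6). \]
Our SFT is
\begin{equation}
\label{eq:Seven}
X = \{ x \in \{1, \ldots, 7\}^G \;:\; x(g\gamma) = \rho(\gamma)^{-1}x(g) \text{ for all } g \in G,\ \gamma \in \{s, r\} \}.
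\end{equation}
The defining identity then holds for all $\gamma \in \Gamma$. A point of $X$ is given by a free choice of one symbol on a representative of each left coset of $\Gamma$.

\begin{lemma}
\label{lem:Noncongruence}
Every congruence subgroup $\Delta \leq \Gamma(2)$ satisfies $\rho(\Delta) = \Alt(7)$.
\end{lemma}

\begin{proof}
The image of $\rho$ is transitive of prime degree. It contains a transposition, since $\rho(sr) = (1\;6)(2\;7\;3\;4\;5)$. So it is $\Sym(7)$. The nonabelian composition factors of $\SL_2(\Z/k)$ are groups $\PSL_2(\F_p)$ with $p$ prime, and none of these has order $|\Alt(7)| = 2520$ (the orders for $p = 17, 19$ are $2448$ and $3420$). Hence $\rho(\Gamma(k))$ is a nontrivial normal subgroup of $\Sym(7)$, and contains $\Alt(7)$. On the other hand, the sign of $\rho$ agrees on $s$ and $r$ with the sign character of $\SL_2(\Z/2) \cong \Sym(3)$, so it is trivial on $\Gamma(2)$.
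\end{proof}

\begin{lemma}
\label{lem:Germ}
Let $t \in G$ and $\alpha \in \Sym(7)$. If $\rho(t^{-1}ht) = \alpha^{-1}\rho(h)\alpha$ for all $h$ in some congruence subgroup contained in $t\Gamma t^{-1}$, then $t \in \Gamma$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of $t$ for which such an $\alpha$ exists. By Lemma~\ref{lem:Noncongruence}, and since $\Alt(7)$ has trivial centralizer in $\Sym(7)$, the element $\alpha = \tilde\rho(t)$ is unique. By \eqref{eq:Congruence}, identities of this form can be composed and inverted after shrinking the congruence subgroup. So $\Lambda$ is a group containing $\Gamma$, and $\tilde\rho : \Lambda \to \Sym(7)$ is a homomorphism extending $\rho$.

Suppose that $\Lambda \neq \Gamma$. By the Smith normal form, $\Lambda$ contains $\mathrm{diag}(m, 1/m)$ for some integer $m \geq 2$. Conjugating the elementary matrices of $\Gamma$ by its powers gives all elementary matrices over the Euclidean domain $\Z[1/m]$. Thus $\SL_2(\Z[1/m]) \leq \Lambda$. By Lemma~\ref{lem:CSP}, $\ker \tilde\rho$ contains some $\Gamma(k)$, contradicting Lemma~\ref{lem:Noncongruence}.
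\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SL2}]
Let $t_1, \ldots, t_n$ lie in distinct left cosets of $\Gamma$. By \eqref{eq:Congruence} there is a congruence subgroup $\Delta$ such that each $t_i^{-1}\Delta t_i$ is a congruence subgroup inside $\Gamma(2)$. By Lemma~\ref{lem:Noncongruence}, the maps $\rho_i(h) = \rho(t_i^{-1}ht_i)$ are epimorphisms $\Delta \to \Alt(7)$.

If $\rho_i$ and $\rho_j$ have the same kernel, they differ by an automorphism of $\Alt(7)$, that is, by conjugation by an element of $\Sym(7)$. Lemma~\ref{lem:Germ}, applied on $t_i^{-1}\Delta t_i$, then gives $t_i^{-1}t_j \in \Gamma$, so $i = j$. Epimorphisms onto a nonabelian simple group with distinct kernels are jointly surjective \cite{Ha36}. Hence $(\rho_1, \ldots, \rho_n)$ maps $\Delta$ onto $\Alt(7)^n$.

For $x \in X$ and $h \in \Delta$ we have $x(ht_i) = \rho_i(h)^{-1}x(t_i)$. So $\Delta$ permutes transitively the $7^n$ clopen sets obtained by prescribing $x(t_1), \ldots, x(t_n)$. Such sets form a basis of $X$. Thus $X$ is minimal, and the only possible invariant measure is the uniform product measure. This measure is invariant, since $G$ acts by permuting the cosets and the symbols on each coset. Finally, $\rho(-1) = 1$, so the same rules define an SFT on $\PSL_2(\Q)$ with the same properties.
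\end{proof}

\section{Flexible subshifts}

In this section $H$ is an infinite finitely generated group with decidable word problem. For a symmetric set $E \Subset H$ containing $1$, let $\Col(E)$ be the SFT of all $c : H \to \{1, \ldots, |E|\}$ such that $c(g) \neq c(ge)$ for $g \in H$ and $e \in E \setminus \{1\}$. A \emph{coloring shift} is a finite product of such SFTs. There are more colors than neighbors, so a partial configuration that violates no constraint can be completed greedily, one cell at a time.

\begin{definition}
A subshift is \emph{flexible} if it is the image of a coloring shift under a block map.
\end{definition}

A flexible subshift $X$ has a finite description, from which $\Lang_F(X)$ can be computed for any $F$. The next lemma is a version of the witness shifts of \cite{FrTaVa19}, for any number of configurations, each read through its own homomorphism.

\begin{lemma}
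\label{lem:Witness}
Let $H_0 \leq H$ have finite index, and let $\phi_1, \ldots, \phi_n : H_0 \to H$ be injective homomorphisms with images of finite index. Suppose that for all $i \neq j$ and $b \in H$, the subgroup
\[ K_{i,j,b} = \{ h \in H_0 \;:\; \phi_j(h) = b^{-1}\phi_i(h)b \} \]
has infinite index in $H_0$. Let $\Sigma$ be a finite alphabet and $1 \in B \Subset H$. Then there are a flexible $W \subseteq \Sigma^H$ and a set $Q \Subset H_0$ with the following property: for all $w_1, \ldots, w_n \in W$ and $q_1, \ldots, q_n \in \Sigma^B$, there is $h \in Q$ such that $q_i$ occurs in $w_i$ at $\phi_i(h)$ for every $i$.
\end{lemma}

\begin{proof}
\emph{Shapes.}
No group is a finite union of cosets of subgroups of infinite index \cite{Ne54}. So for any $m$ we can choose greedily a set $S \subseteq H_0$ of size $m$, with $1 \in S$, such that $s^{-1}s' \notin K_{i,j,b}$ for all distinct $s, s' \in S$, all $i \neq j$ and all $b \in BB^{-1}$. Fix $1 \in R \Subset H$ such that $gR$ meets $\phi_i(H_0)$ for all $g \in H$ and all $i$. Put $Y_0 = \{1\}$ and $S_1 = S$, and for $k = 1, \ldots, n$ put
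\[ Y_k = R\,\phi_k(S_k)\,B\,Y_{k-1}, \qquad S_{k+1} = \phi_k^{-1}(Y_kY_k^{-1}R)\,S_k. \]
All these sets contain $1$. For $k \leq l$, the set $Y_l$ contains $Y_k$ and is a union of left translates of $Y_k$. Moreover, $|Y_n|$ is bounded by a polynomial in $m$ that depends only on $n$, $|R|$ and $|B|$.

\smallskip\noindent\emph{A random configuration.}
We claim that for large $m$ there is $u \in \Sigma^H$ with the following property.
\begin{itemize}
\item[$(\dagger)$] For all $a_1, \ldots, a_n \in Y_n$ and $q_1, \ldots, q_n \in \Sigma^B$, there is $s \in S$ such that $q_i$ occurs in $u$ at $a_i\phi_i(s)$ for every $i$.
\end{itemize}
Fix the $a_i$ and $q_i$, and put $\kappa = n^2|B|^2$. Call $s \in S$ \emph{good} if the $n$ sets $a_i\phi_i(s)B$ are pairwise disjoint. If $s$ is not good, then $a_j\phi_j(s) = a_i\phi_i(s)b$ for some $i \neq j$ and $b \in BB^{-1}$. Two solutions $s, s'$ of the same such equation satisfy $s^{-1}s' \in K_{i,j,b}$, so they are equal. Hence at least $m - \kappa$ elements are good.

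Let $U_s = \bigcup_i a_i\phi_i(s)B$. Since the $\phi_i$ are injective, each element of $H$ lies in $U_s$ for at most $n|B|$ values of $s$. So each $U_s$ meets $U_{s'}$ for at most $\kappa$ values of $s'$, and there are at least $m/\kappa - 1$ good elements with pairwise disjoint sets $U_s$. If the symbols of $u$ are independent and uniform, these elements succeed independently, each with probability $|\Sigma|^{-n|B|}$. Therefore $(\dagger)$ fails with probability at most
\[ |Y_n|^n \, |\Sigma|^{n|B|} \, \big(1 - |\Sigma|^{-n|B|}\big)^{m/\kappa - 1}, \]
which tends to $0$ as $m \to \infty$. Fix $m$ and $u$ satisfying $(\dagger)$.

\smallskip\noindent\emph{The subshift.}
A \emph{tile of level $k$} is a set $gY_k$, with its center $g$ recorded. From $c \in \Col(Y_nY_n^{-1})$ we obtain a family of disjoint tiles as follows. Go through the levels $k = n, \ldots, 1$, and within each level through the colors in order. At each step, add all tiles $gY_k$ whose center has the current color and which miss the tiles added earlier. Tiles added in the same step are disjoint, because $c$ is a proper coloring. Define $w \in \Sigma^H$ by $w(gy) = u(y)$ for each added tile $gY_k$ and $y \in Y_k$, and by a fixed symbol elsewhere. There are finitely many steps, so $c \mapsto w$ is a block map. Let $W$ be its image, and let $Q = S_{n+1}$.

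Every set $gY_k$ meets an added tile $g_0Y_l$ with $l \geq k$. It therefore meets a set $g_0aY_k$ with $aY_k \subseteq Y_l$. Writing $g' = g_0a$, we conclude:
\begin{itemize}
\item[$(\ddagger)$] For all $w \in W$, $g \in H$ and $1 \leq k \leq n$, there are $g' \in gY_kY_k^{-1}$ and $a \in H$ such that $aY_k \subseteq Y_n$ and $w(g'y) = u(ay)$ for all $y \in Y_k$.
\end{itemize}

\smallskip\noindent\emph{Verification.}
Let $w_1, \ldots, w_n \in W$, and put $h_{n+1} = 1$. For $k = n, \ldots, 1$, apply $(\ddagger)$ to $w_k$, $\phi_k(h_{k+1})$ and $k$, obtaining elements $g'_k$ and $a'_k$. Then choose $r_k \in R$ and $h_k \in H_0$ with $g'_kr_k = \phi_k(h_k)$. We have $\phi_k(h_{k+1}^{-1}h_k) \in Y_kY_k^{-1}R$, and so
\[ h_1S = h_1S_1 \subseteq h_2S_2 \subseteq \cdots \subseteq h_{n+1}S_{n+1} = Q. \]
Thus $r_k\phi_k(h_k^{-1}h_1s)b \in Y_k$ for all $s \in S$ and $b \in B$. Put $a_k = a'_kr_k\phi_k(h_k^{-1}h_1)$, which lies in $a'_kY_k \subseteq Y_n$. Then
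\[ w_k(\phi_k(h_1s)b) = w_k\big(g'_kr_k\phi_k(h_k^{-1}h_1s)b\big) = u(a_k\phi_k(s)b). \]
Given $q_1, \ldots, q_n$, take $s$ from $(\dagger)$ and put $h = h_1s$.
\end{proof}

\section{Commensurated subgroups and minimality of free extensions}

A subgroup $H \leq G$ is \emph{commensurated} if $H \cap tHt^{-1}$ has finite index in $H$ for all $t \in G$. A group is \emph{computable} if it is given as a decidable subset of $\N$ with computable multiplication. A subshift is \emph{effective} if it is defined by a computably enumerable set of forbidden patterns.

\begin{lemma}
\label{lem:Commensurated}
Let $G$ be a computable group, and let $H \leq G$ be an infinite, finitely generated, commensurated subgroup with decidable membership. Suppose that no element of $G \setminus H$ centralizes a finite-index subgroup of $H$. Then there is an effective subshift $X \subseteq \{0,1\}^H$ with more than one point such that $H$ acts minimally on $X^{\uparrow G'}$ whenever $H \leq G' \leq G$.
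\end{lemma}

\begin{proof}
Enumerate $G$ computably as $g_1, g_2, \ldots$. We compute descriptions of flexible subshifts $X_0 \supseteq X_1 \supseteq \cdots$, starting from any flexible $X_0 \subseteq \{0,1\}^H$ that uses both symbols. At stage $k$, find $t_1, \ldots, t_n$ in distinct left cosets of $H$ and $1 \in F \Subset H$ such that $g_1, \ldots, g_k \in \bigcup_i t_iF$. Put
\[ H_0 = H \cap \bigcap_i t_iHt_i^{-1}, \qquad \phi_i(h) = t_i^{-1}ht_i. \]
These satisfy the hypotheses of Lemma~\ref{lem:Witness}. Indeed, $H_0$ and the $\phi_i(H_0)$ have finite index because $H$ is commensurated. For $i \neq j$ and $b \in H$, the group $\phi_j(K_{i,j,b})$ is centralized by $t_j^{-1}t_ib \notin H$, so $K_{i,j,b}$ has infinite index.

Write $X_{k-1} = \pi(C)$ with $C$ a coloring shift, and let $E$ be the union of the sets defining $C$. Choose $1 \in F' \Subset H$ so that $c|F'$ determines $\pi(c)|F$. For each $p \in \Lang_F(X_{k-1})$, fix a pattern $\tilde p \in \Lang_{F'}(C)$ that produces $p$. To \emph{plant} $p$ at $g$ in $c \in C$, overwrite $gF'$ with $\tilde p$, erase $g(F'E \setminus F')$, and refill the erased cells with the least available colors, following a fixed order on $F'E \setminus F'$. The result lies in $C$, and $p$ occurs at $g$ in its $\pi$-image. Only cells of $gF'E^2$ are read or changed.

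Put $B = F'E^4F'^{-1}$ and $\Sigma = \Lang_F(X_{k-1}) \sqcup \{\star\}$. Say that $w \in \Sigma^H$ \emph{requests} $p \in \Lang_F(X_{k-1})$ at $g$ if $w(g) = p$ and $w(gb) = \star$ for all $b \in B \setminus \{1\}$. Requests at distinct positions $g, g'$ have $gF'E^2 \cap g'F'E^2 = \emptyset$. So planting all requested patterns at once is a block map $C \times \Sigma^H \to C$.

Take $W$ and $Q$ from Lemma~\ref{lem:Witness}. They can be found by exhaustive search, since the property in that lemma is decidable from $Q$ and a description of $W$. Let $X_k$ be the image of $C \times W$ under planting followed by $\pi$. Then $X_k \subseteq X_{k-1}$ is flexible. A request is an occurrence of a pattern with domain $B$, so we have:
\begin{itemize}
\item[$(**)$] For all $x_1, \ldots, x_n \in X_k$ and $p_1, \ldots, p_n \in \Lang_F(X_{k-1})$, there is $h \in H_0$ such that $p_i$ occurs in $x_i$ at $\phi_i(h)$ for every $i$.
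\end{itemize}

Let $X = \bigcap_k X_k$. It is nonempty by compactness. It is effective, as we can enumerate the patterns that are missing from some $X_k$. By $(**)$ at the first stage, every point of $X$ contains both symbols, so $X$ has more than one point.

Let $y, y' \in X^{\uparrow G}$, and use the notation of stage $k$. Apply $(**)$ to $x_i = (t_i^{-1}y)|H$ and $p_i = (t_i^{-1}y')|F$. For the resulting $h \in H$, all $i$ and all $f \in F$, we get
\[ (h^{-1}y)(t_if) = y(t_i\phi_i(h)f) = x_i(\phi_i(h)f) = y'(t_if). \]
So $h^{-1}y$ agrees with $y'$ on $g_1, \ldots, g_k$. Hence $H$ acts minimally on $X^{\uparrow G}$. Finally, restriction $X^{\uparrow G} \to X^{\uparrow G'}$ is a factor map of $H$-systems.
\end{proof}

\section{Minimal sofic shifts on semidirect products and matrix groups}

We use the following simulation theorems. The first three items are from \cite{BaSaSa21}. A finitely generated group is called \emph{self-simulable} there if all its effectively closed actions are factors of SFTs. When the word problem is decidable, this implies that all its effective subshifts are sofic. The last item is from \cite{Ba19}.

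\begin{lemma}
\label{lem:Simulation}
\leavevmode
\begin{enumerate}
\item A direct product of two finitely generated nonamenable groups is self-simulable.
\item $\SL_n(\Z)$ is self-simulable for $n \geq 5$.
\item A recursively presented group is self-simulable if it has a self-simulable subgroup $\Delta$ and a finite generating set whose elements $t$ all have $\Delta \cap t\Delta t^{-1}$ nonamenable.
\item If $H$ is finitely generated with decidable word problem, then the pullback to $H \times \Z^2$ of an effective subshift on $H$ is sofic.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Family}]
Let $H = F_m \times F_n$ and $G = H \rtimes F_\infty$. Let $C$ be the centralizer of $H$ in $G$, a normal subgroup. Since $H$ has trivial center, the projection to $F_\infty$ maps $C$ isomorphically onto the kernel $\bar C$ of $F_\infty \to \Out(H)$.

Suppose that $\bar C$ is trivial. Then $H \leq G \leq \Aut(H)$, with $H$ identified with the inner automorphisms. We apply Lemma~\ref{lem:Commensurated} to the normal subgroup $H$ of $\Aut(H)$. The group $\Aut(H)$ is computable: record an automorphism by the images of the generators under it and under its inverse. Membership in $H$ is decidable, since simultaneous conjugacy is decidable in free groups. An automorphism that centralizes a finite-index subgroup of $H$ fixes that subgroup pointwise, and is trivial because roots in $H$ are unique. So there is an effective subshift $X$ on $H$ with more than one point such that $X^{\uparrow G}$ is minimal. By Lemma~\ref{lem:Simulation}, $X$ is sofic, and hence so is $X^{\uparrow G}$. It is infinite since $H$ has infinite index.

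Suppose instead that $1 \neq w \in \bar C$, and let $Y$ be a sofic shift on $G$ with more than one point. Then $Y$ is the free extension of a subshift on $K = H \rtimes F$, where $F$ is generated by finitely many basis elements of $F_\infty$ and contains $w$. Let $e$ be another basis element, and let $c \in C$ project to $\bar c = ewe^{-1}$. Then $\langle F, \bar c \rangle = F * \langle \bar c \rangle$. Let $C' \leq C$ be generated by the $K$-conjugates of $c$. It projects injectively into the normal closure of $\bar c$ in $F * \langle \bar c \rangle$, which meets $F$ trivially. Thus $C' \cap K$ is trivial, and $K$ is a proper retract of $C' \rtimes K \leq G$. By Lemma~\ref{lem:Retract}, $Y$ is not minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Matrix}]
The subgroup $H = \SL_n(\Z)$ of the computable group $\SL_n(\Q)$ is commensurated, by the analogue of \eqref{eq:Congruence}. A finite-index subgroup of $H$ contains a nontrivial power of each elementary matrix, so its centralizer consists of scalar matrices, and these lie in $H$. Thus Lemma~\ref{lem:Commensurated} applies, and it remains to see that $H$ is self-simulable.

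For $n \geq 5$ this is part of Lemma~\ref{lem:Simulation}. For $n = 4$, apply its third item to the block diagonal subgroup $\Delta = \SL_2(\Z) \times \SL_2(\Z)$. The block matrix $\left(\begin{smallmatrix} 1 & 1 \\ 0 & 1 \end{smallmatrix}\right)$ and its transpose centralize the diagonal copy of $\SL_2(\Z)$ in $\Delta$, which is nonamenable. Together with $\Delta$ they generate all elementary matrices, because $\SL_2(\Z)$ additively spans the integer $2 \times 2$ matrices.

Finally, let $G = \Q \rtimes \Q^\times$ be the affine group of $\Q$, and let $H = \Z[1/2] \rtimes \langle 2 \rangle$. This subgroup is generated by $z \mapsto z + 1$ and $z \mapsto 2z$. It is commensurated: for each $t \in G$ there is an odd $k$ such that $t$ conjugates into $H$ all elements of $H$ that are congruent to the identity modulo $k$. A finite-index subgroup of $H$ contains a nontrivial translation and a nontrivial dilation, so its centralizer in $G$ is trivial. Let $X$ be given by Lemma~\ref{lem:Commensurated}. Its pullback to $H \times \Z^2$ is sofic by Lemma~\ref{lem:Simulation}. The free extension of this pullback to $G \times \Z^2$ is the pullback of $X^{\uparrow G}$, which is infinite and minimal.
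\end{proof}

\end{document}
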